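\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\POmega}{P\Omega}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\maol}{maol}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\hT}{\widehat{T}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Finite groups with many elements in the same automorphism orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}
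\maketitle

\begin{abstract}
We answer a question of Bors by proving that a finite group is soluble if more than $3/7$ of its elements lie in one orbit of its automorphism group. The constant is sharp, and replaces the previous bound $18/19$. If a non-soluble group attains it, then its quotient by the soluble radical is $\PSL_2(8)$ or $\Sz(8)$. We also prove that a conjugacy class of the automorphism group of a nonabelian finite simple group $T$ fills at most $3/4$ of a coset of $T$, and that this is sharp as well.
\end{abstract}

\tableofcontents

\section{Introduction}

For a finite group $G$, let $\maol(G)$ be the length of the longest orbit of $\Aut(G)$ on $G$, divided by $|G|$. Our subject is the following problem.

\begin{qst}[A. Bors {\cite[Section 4]{Bors}}]\label{question}
What is the least constant $c$ such that every finite group $G$ with $\maol(G)>c$ is soluble? Is it $3/7=\maol(\PSL_2(8))$?
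\end{qst}

Soluble groups can have $\maol$ arbitrarily close to $1$, as the groups of prime order show. Bors \cite[Theorem 1.1.2]{Bors} proved that $c\leq 18/19$, and we know of no later improvement. He also showed that a lower bound on $\maol(G)$ bounds the orders of the nonabelian composition factors of $G$, but not their number.

There is a parallel problem for element orders. Deaconescu conjectured that a finite group is soluble if at least half of its elements have the same order. McCulloch and Lee \cite{ML} disproved this, and showed that no constant smaller than $1$ can replace $1/2$. Elements in the same automorphism orbit have the same order, so Question \ref{question} asks for the right constant under a stronger hypothesis. Our main result determines it.

\begin{thm}\label{main}
Let $G$ be a finite non-soluble group with soluble radical $R$.\\
{\upshape(1)} We have $\maol(G)\leq 3/7$.\\
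{\upshape(2)} If $\maol(G)>27/64$, then the socle of $G/R$ is a direct power of $\PSL_2(8)$ or of $\Sz(8)$, and the quotient of $G/R$ by its socle is soluble.\\
{\upshape(3)} If $\maol(G)=3/7$, then $G/R\cong \PSL_2(8)$ or $\Sz(8)$. Each case occurs for infinitely many $G$.
\end{thm}

We follow the strategy of \cite{ML}. One passes to a quotient with socle $T^n$, where $T$ is simple, and works in each coset of the socle separately. There the cycles of the permutation of the $n$ factors reduce the count to cosets of $T$ in $\Aut(T)$; see \cite[Lemma 4.3]{ML}. For conjugacy classes this reduction is due to Bors \cite[Section 2]{Bors}. A second idea we take from \cite[Corollary 3.11]{ML} is that the coset of a field automorphism behaves like a much smaller group, possibly a soluble one. Its general form is Shintani descent \cite{Shintani,Kawanaka,Harper}. With it we obtain sharp bounds for the cosets.

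\begin{thm}\label{cosets}
Let $T$ be a nonabelian finite simple group, let $x\in\Aut(T)$, and let $h(x)$ be the ratio of elements of $xT$ which are conjugate to $x$ in $\Aut(T)$.\\
{\upshape(1)} We have $h(x)\leq 3/4$, and equality is attained for infinitely many $T$.\\
{\upshape(2)} If $xT$ lies in the derived subgroup $\Out(T)'$, then $h(x)\leq 2/5$, unless $T\cong\PSL_2(8)$ or $\Sz(8)$ and $x$ has order $7$, in which case $h(x)=3/7$.
\end{thm}

Part (1) shows where the difficulty lies: a bound that only looks at the worst coset cannot go below $3/4$. We must also limit the number of cosets that an orbit meets. By part (2), the bad cosets can be detected in $\Out(T)/\Out(T)'$. This quickly disposes of all elements except those with exactly two cycles on the simple factors, and for these we prove a bound on soluble permutation groups (Lemma \ref{two_cycles}).

Theorem \ref{cosets} depends on the classification of finite simple groups, and uses the class lists of the Atlas \cite{Atlas} for the sporadic groups and a few small groups of Lie type.

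\section{Notations and basic properties}

We write $o(x)$ for the order of $x$, $x^A$ for its class under conjugation by $A$, and $C_A(x)$ for its centraliser. Fixed points of a permutation count as cycles. A simple group is identified with its group of inner automorphisms.

\begin{dfn}
For a set $O$ and a nonempty finite set $S$, let $\rho_O(S)=|O\cap S|/|S|$.
\end{dfn}

The orbits of $\Aut(G)$ on $G$ are conjugacy classes of $G\rtimes\Aut(G)$, so the next lemma applies to them.

\begin{lem}\label{basic}
Let $N\leq G$ be normal subgroups of a finite group $A$. Let $x\in G$ and $O=x^A$, and let $\overline O$ be the image of $O$ in $G/N$.\\
{\upshape(1)} $\rho_O(G)=\rho_{\overline O}(G/N)\,\rho_O(xN)$.\\
{\upshape(2)} If a homomorphism from $A$ to an abelian group is nontrivial on $x$, then $\rho_O(G)\leq 1/2$.\\
{\upshape(3)} If $x^j\notin O$ for some integer $j$ prime to $|G|$, then $\rho_O(G)\leq 1/2$.
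\end{lem}

\begin{proof}
For (1), $A$ permutes the cosets of $N$ meeting $O$ transitively. In (2), $O$ lies in one coset of a proper subgroup of $G$. In (3), the $j$th powers of the elements of $O$ form a second class of the same size.
\end{proof}

\begin{lem}\label{reduction}
Let $G$ be finite and non-soluble, and let $L$ be maximal among the characteristic subgroups with $H=G/L$ non-soluble. Then $\maol(G)\leq\maol(H)$. The socle of $H$ is $N=T^n$ for a nonabelian simple group $T$, and $H/N$ is soluble. Moreover,
$$N\leq H\unlhd \Aut(H)\leq \Aut(T)\wr S_n,$$
and $\Aut(H)$ is transitive on the $n$ factors of $N$.
\end{lem}

\begin{proof}
The inequality follows from Lemma \ref{basic}(1). Let $N$ be the last term of the derived series of $H$. By the choice of $L$, it lies in every nontrivial characteristic subgroup of $H$. So $N$ is perfect and characteristically simple, its factors are permuted transitively by $\Aut(H)$, and $C_H(N)=1$. Hence $N$ is the socle and $\Aut(H)$ acts faithfully on it.
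\end{proof}

\begin{dfn}
Let $X$ be a group and $x\in X\wr S_n$. Suppose that the image of $x$ in $S_n$ has $k$ cycles, of lengths $\ell_1,\dots,\ell_k$. The $i$th \emph{cycle product} $x_i\in X$ is the component of $x^{\ell_i}$ at a chosen point of the $i$th cycle. The \emph{type} of $x$ is the multiset of pairs $(\ell_i,x_i^X)$, $1\leq i\leq k$.
\end{dfn}

The type does not depend on the chosen points, and conjugate elements have the same type. We estimate how often a type occurs with an elementary lemma. Its first inequality is essentially in \cite[Section 2.3]{Bors}.

\begin{lem}\label{multiset}
Let $Y_1,\dots,Y_k$ be independent random variables with finite ranges, any two of which are identically distributed or have disjoint ranges. Let $\eta_i$ be the largest probability of a value of $Y_i$, and suppose that $\eta_i\leq3/4$ for all $i$. Let $P$ be the probability that $\{Y_1,\dots,Y_k\}$ is a given multiset.\\
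{\upshape(1)} $P\leq\min_i\eta_i$.\\
{\upshape(2)} If $k\geq2$, then $P\leq 9/16$ and $P\leq 2\eta_1\eta_2$.\\
{\upshape(3)} If $k\geq 3$, then $P\leq 27/64$, unless $k=3$ and $Y_1,Y_2,Y_3$ are identically distributed.
\end{lem}

\begin{proof}
By conditioning on the other variables, a bound for all multisets and some subfamily of the $Y_i$ is also a bound for the whole family. This gives (1).

Below, $a,b,c,d$ denote probabilities of distinct values of one variable. For two variables, $P$ is at most $\eta_1\eta_2$ or has the form $2ab\leq1/2$. This gives (2).

If three variables are not identically distributed, the range of one is disjoint from the ranges of the other two, so $P\leq \frac34\cdot\frac9{16}=\frac{27}{64}$. For four identically distributed variables, a nonzero $P$ is one of
$$a^4\leq\tfrac{81}{256},\quad 4a^3b\leq\tfrac{27}{64},\quad 6a^2b^2\leq\tfrac38,\quad 12a^2bc\leq\tfrac3{16},\quad 24abcd\leq\tfrac3{32}.$$
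Every family in (3) has a subfamily of one of these two kinds.
\end{proof}

\begin{lem}\label{coset_bound}
Let $T$ be a nonabelian finite simple group, let $x\in\Aut(T)\wr S_n$, and let $O$ be a set of conjugates of $x$. Choose $y_i\in x_iT$ independently and uniformly, and put $Y_i=(\ell_i,y_i^{\Aut(T)})$. Then $\rho_O(xT^n)$ is at most the probability that $\{Y_1,\dots,Y_k\}$ is the type of $x$. Any two of the $Y_i$ are identically distributed or have disjoint ranges, and the largest probability of a value of $Y_i$ is $\eta_i=\max_{y\in x_iT}h(y)$.
\end{lem}

\begin{proof}
Choose $a\in T^n$ uniformly. The $i$th cycle product of $ax$ lies in $x_iT$ and depends only on the coordinates of $a$ in the $i$th cycle. If all but one of these are fixed, it runs once through $x_iT$. So the cycle products of $ax$ are distributed as the $y_i$. If $\ell_i=\ell_j$ and $x_iT,x_jT$ are conjugate in $\Out(T)$, then $Y_i$ and $Y_j$ have the same distribution. Otherwise their ranges are disjoint.
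\end{proof}

\section{Lower bounds}

The examples below show that $3/7$ is attained infinitely often, and that there is no gap below it.

\begin{prop}\label{examples}
Let $T=\PSL_2(8)=\SL_2(8)$ or $T=\Sz(8)$, and let $V$ be its natural module over $\mathbb F_8$.\\
{\upshape(1)} $\maol(V^m\rtimes T)\geq 3/7$ for all $m\geq0$.\\
{\upshape(2)} $\maol(T\wr C_p)\geq \frac37(1-\frac1p)$ for all primes $p$.
\end{prop}

\begin{proof}
Both groups have three classes of elements of order $7$, with centralisers of order $7$, and the field automorphism $\sigma$ permutes these classes transitively \cite{Atlas}.

(1) The automorphism $\sigma$ extends to $V^m\rtimes T$. An element $x$ of order $7$ has no eigenvalue $1$ on $V$, so all elements of $xV^m$ are conjugate under $V^m$. Hence the preimage of the set of elements of order $7$ of $T$ is a single orbit.

(2) Consider the elements outside $T^p$ whose cycle product has order $7$. They make up $\frac37(1-\frac1p)$ of the group. Two elements in the same nontrivial coset of $T^p$ are conjugate under $T^p$ if their cycle products are conjugate in $T$. The diagonal action of $\sigma$ permutes the three classes, and the normaliser of $C_p$ in $S_p$ is transitive on the nontrivial cosets. So these elements form a single orbit.
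\end{proof}

\section{Upper bounds for cosets of simple groups}

In this section we prove Theorem \ref{cosets}. By counting the conjugates of $x$ in each coset, we have
\begin{equation}\label{h_formula}
h(x)=\frac{|C_{\Out(T)}(xT)|}{|C_{\Aut(T)}(x)|}.
\end{equation}

\begin{lem}\label{sporadic}
Let $T$ be a sporadic group, the Tits group, or $A_n$ with $n\geq7$. Then $h(x)\leq 2/5$ for $x\in T$, and $h(x)\leq1/2$ for $x\notin T$.
\end{lem}

\begin{proof}
Here $|\Out(T)|\leq2$. If $x\notin T$, then $h(x)=1/|C_T(x)|$. If $C_T(x)$ were trivial, $x$ would be a fixed-point-free automorphism of order $2$, and $T$ would be abelian.

Let $x\in T$. In the sporadic groups and the Tits group, $|C_T(x)|\geq5$ by \cite{Atlas}. In $A_n$ we have $|C_T(x)|\geq3$, which suffices if the $S_n$-class of $x$ does not split. If it splits, then $|C_T(x)|$ is a product of distinct odd numbers with sum $n$, so it is at least $5$.
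\end{proof}

For the groups of Lie type we use the following description \cite[Sections 2.2 and 2.5]{GLS}. Let $\bG$ be a simple algebraic group of adjoint type and rank $r$ over $\overline{\mathbb F}_p$. Let $\varphi$ be its standard Frobenius map and $\Gamma$ its group of standard graph automorphisms, and put $\Theta=\langle\varphi\rangle\times\Gamma$. For $B_2$ and $F_4$ with $p=2$, and $G_2$ with $p=3$, we instead put $\Gamma=1$ and $\Theta=\langle\varphi_0\rangle$, where $\varphi_0$ is the exceptional endomorphism with $\varphi_0^2=\varphi$. We regard $\Theta$ as a group of automorphisms of the abstract group $\bG$. Let $\deg:\Theta\to\mathbb Z$ be the epimorphism with kernel $\Gamma$ and $\deg\varphi>0$.

For $F\in\Theta$ of positive degree, put $\hT=\bG^F$ and $T=O^{p'}(\hT)$. Every nonabelian finite simple group not covered by Lemma \ref{sporadic} is such a $T$. If $T$ is simple, then
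$$\Aut(T)=\bigl(\hT\rtimes C_\Theta(F)\bigr)/\langle F\rangle.$$
We will also need the cases where $T$ is not simple, so we extend the definition of $h$.

\begin{dfn}
Let $F,\theta\in\Theta$ commute, with $\deg F>0$. For $x\in\hT\theta\subseteq\bG\rtimes\Theta$, let $h_{F,\theta}(x)$ be the ratio of elements of $Tx$ which are conjugate to $x$ under $\hT\rtimes C_\Theta(F,\theta)$.
\end{dfn}

Commutators in $\Theta$ have degree $0$, so an element centralising $\theta$ modulo $\langle F\rangle$ centralises $\theta$. Hence $h_{F,\theta}(x)=h(x)$ when $T$ is simple.

Let $\widetilde\bG$ be the simply connected cover of $\bG$, let $Z$ be the centre of this abstract group, and put $Z_{F,\theta}=Z/[Z,\langle F,\theta\rangle]$. The next lemma is Shintani descent, in a form which keeps track of the cosets of $T$.

\begin{lem}\label{descent}
Let $\omega:\mathbb Z^2\to\Theta$ be a homomorphism, and let $(e_1,e_2)$ be a basis of $\mathbb Z^2$ such that $F=\omega(e_1)$ has positive degree. Put $\theta=\omega(e_2)$. Then the set of values of $h_{F,\theta}$ depends only on $\omega$, and not on the basis. Moreover,
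\begin{equation}\label{h_bound}
h_{F,\theta}(x)\leq\frac{|Z_{F,\theta}|\cdot|C_\Theta(F,\theta):\langle F,\theta\rangle|}{|C_{\hT}(x)|}.
\end{equation}
\end{lem}

\begin{proof}
Consider the homomorphisms $\xi:\mathbb Z^2\to\bG\rtimes\Theta$ lifting $\omega$, with $\bG$ acting on them by conjugation. By the Lang--Steinberg theorem, each orbit contains some $\xi$ with $\xi(e_1)=F$, and then $x=\xi(e_2)\in\hT\theta$. This gives a bijection between the $\bG$-orbits and the $\hT$-classes in $\hT\theta$, under which the stabiliser of $\xi$ is $C_{\hT}(x)$. Define the \emph{weight} of an orbit to be the reciprocal of the order of the stabiliser. It equals the ratio of the corresponding class in $\hT\theta$. The group $C_\Theta(F,\theta)$ permutes the orbits and preserves weights. Its subgroup $\langle F,\theta\rangle$ acts trivially, because $\xi(\mathbb Z^2)$ centralises $\xi$.

Lift $\xi(e_1)$ and $\xi(e_2)$ to $\widetilde\bG\rtimes\Theta$. The commutator of the lifts lies in $Z$, and its image $\kappa(\xi)\in Z_{F,\theta}$ depends only on the $\bG$-orbit of $\xi$. Modulo $[Z,\langle F,\theta\rangle]$, commutators of lifts define an alternating bilinear map on $\mathbb Z^2$. So a change of basis either preserves the function $\kappa$ or inverts it.

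If $\xi(e_1)=F$ and $\xi(e_2)=g\theta$, then $\kappa(\xi)$ is represented by $F(\tilde g)\tilde g^{-1}$, where $\tilde g$ lifts $g$. The map $g\mapsto F(\tilde g)\tilde g^{-1}$ induces the standard isomorphism $\hT/T\cong Z/[Z,F]$. Hence $\kappa$ has $|Z_{F,\theta}|$ fibres of equal size on $\hT\theta$, and each fibre is the union of the $\hT$-conjugates of one coset of $T$.

It follows that $h_{F,\theta}(x)$ is $|Z_{F,\theta}|$ times the total weight of those orbits which are $C_\Theta(F,\theta)$-conjugate to the orbit of $\xi$ and have the same $\kappa$. This description is independent of the basis, and it gives \eqref{h_bound}.
\end{proof}

We can always choose the basis so that $\deg\omega(e_2)=0$. Thus it suffices to treat $\theta=\tau\in\Gamma$, at the price of allowing $T$ to be non-simple. Apart from the Suzuki and Ree groups, we have $F=\varphi^f\gamma$ with $\gamma\in\Gamma$, and we put $q=p^f$. The dimension argument in the next lemma is standard; compare \cite[Section 6]{FG}.

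\begin{lem}\label{centraliser}
Let $F=\varphi^f\gamma$, let $\tau\in\Gamma$ commute with $F$, and let $r_\tau$ be the number of orbits of $\tau$ on the simple roots. Then $|C_{\hT}(x)|\geq(q-1)^{r_\tau}$ for all $x\in\hT\tau$.
\end{lem}

\begin{proof}
As an automorphism of $\bG$, the element $x$ stabilises a Borel subgroup $\mathbf B$ \cite[Theorem 7.2]{Steinberg}. It acts as $\tau$ on the torus $\mathbf B/R_u(\mathbf B)$. So the image of $b\mapsto b^{-1}x(b)$ has codimension at least $r_\tau$ in $\mathbf B$, and $\dim C_{\bG}(x)\geq r_\tau$. The group $C_{\bG}(x)^\circ$ is $F$-stable. By the order formulae, a connected linear algebraic group of dimension $m$ over $\mathbb F_q$ has at least $(q-1)^m$ rational points; see \cite[Lemma 3.5]{Nori}.
\end{proof}

\begin{prop}\label{graph}
If $1\neq\tau\in\Gamma$, then $h_{F,\tau}(x)\leq2/3$ for all $x\in\hT\tau$. If $T=\POmega_8^+(q)$ and $\tau$ has order $3$, then $h_{F,\tau}(x)\leq1/3$.
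\end{prop}

\begin{proof}
We have $C_\Theta(F,\tau)=\langle\varphi,\tau\rangle$, and $\langle F,\tau\rangle$ has index $f$ in it. Also $|Z_{F,\tau}|\leq2$, and $Z_{F,\tau}=1$ if $p=2$, if $\bG$ has type $A_2$, or if $\tau$ has order $3$. Finally, $r_\tau\geq2$ except in type $A_2$.

Suppose $q\geq3$. By \eqref{h_bound} and Lemma \ref{centraliser}, $h_{F,\tau}(x)$ is at most $f/(q-1)\leq2/3$ in type $A_2$, and at most $2f/(q-1)^2\leq1/2$ otherwise. If $\tau$ has order $3$, it is at most $f/(q-1)^2\leq1/4$.

Suppose $q=2$. Then $h_{F,\tau}(x)\leq1/|C_{\hT}(x)|$. If this centraliser were trivial, $\hT\tau$ would be a single class. But $\tau$ centralises the nontrivial element of $\hT$ in the highest root subgroup. So $h_{F,\tau}(x)\leq1/2$. For $\POmega_8^+(2)$ and $\tau$ of order $3$, we have $|C_T(x)|\geq3$ by \cite{Atlas}.
\end{proof}

\begin{prop}\label{inner}
We have $h_{F,1}(x)\leq3/4$ for all $x\in\hT$. Suppose that $T$ is simple, and that $x\in T$ or $r\geq2$. Then $h(x)\leq2/5$, unless $T\cong\PSL_2(8)$ or $\Sz(8)$ and $o(x)=7$, in which case $h(x)=3/7$.
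\end{prop}

\begin{proof}
Put $d=|\hT:T|$ and $t=|C_\Theta(F):\langle F\rangle|$, so that $dt=|\Out(T)|$ when $T$ is simple. Write $h=h_{F,1}(x)$. By \eqref{h_bound},
$$h\leq dt/|C_{\hT}(x)|.$$
In particular $h\leq1/2$ if $dt=1$. This covers the non-simple groups $\PSL_2(2)$, $\Sz(2)$, $G_2(2)$, ${}^2G_2(3)$ and ${}^2F_4(2)$. The other groups are treated below.

\begin{itemize}
\item $\Sz(q)$, ${}^2G_2(q)$ and ${}^2F_4(q)$, with $q=p^f$ and $f\geq3$ odd. Here $dt=f$. By the class lists in \cite{Suzuki,Ward,Shinoda}, all centralisers have order at least $q-\sqrt{2q}+1$, $q-\sqrt{3q}+1$ and $(q-\sqrt{2q}+1)^2$, respectively. So $h\leq1/5$ unless $T=\Sz(8)$. In $\Sz(8)$, the elements of order $5$ form one class, with $h=1/5$. Those of order $7$ have $h=3/7$, and all others have centralisers of order at least $13$.

\item $\PSL_2(q)$ with $q\geq3$. For $q=3$ we have $t=1$, $|T|=12$, and the classes of $\hT\cong S_4$ have size at most $8$. So $h\leq2/3$. For $q\geq4$, Lemma \ref{centraliser} gives $h\leq\gcd(2,q-1)f/(q-1)\leq2/3$. This bound is at most $2/5$ unless $q\in\{4,5,8,9\}$. In $A_5$ and $A_6$, at most $2/5$ of the elements have any given order. In $\PSL_2(8)$, the elements of order $7$ have $h=3/7$, and all others have centralisers of order at least $8$.

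\item $r\geq2$ and $q\geq3$. Lemma \ref{centraliser} gives $h\leq dt/(q-1)^r$. We have $t\leq2f$, except that $t=6f$ for $\POmega_8^+(q)$ and $t=3f$ for ${}^3D_4(q)$. With the usual values of $d$ and $t$, the bound is at most $2/5$ unless $T$ is one of
\begin{gather*}
\PSL_3(3),\ \PSU_3(3),\ \PSp_4(3),\ G_2(3),\ \PSL_3(4),\\
\PSU_3(4),\ \PSp_4(4),\ \PSL_4(3),\ \PSU_4(3),\ \POmega_8^+(3).
\end{gather*}
For these ten groups, the class lists in \cite{Atlas} show that at most $2/5$ of the elements of any coset of $T$ in $\hT$ share both their order and their centraliser order. So $h\leq2/5$. The same statement holds for $\POmega_8^+(2)$ and ${}^3D_4(2)$, which we exclude from now on.

\item $r=2$ and $q=2$. In $\PSL_3(2)$, at most $1/3$ of the elements have any given order. For $\Sp_4(2)\cong S_6$ we have $dt=2$ and all centralisers have order at least $5$. There remains $\hT=\PGU_3(2)\cong 3^2{:}\SL_2(3)$, with $T\cong3^2{:}Q_8$. In each nontrivial coset of $T$, half of the elements have image of order $3$ in $\SL_2(3)$ and half have image of order $6$. So $h\leq1/2$ there. Among the $72$ elements of $T$, the $54$ of order $4$ form one class of $\hT$. So $h\leq3/4$, with equality for these elements.

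\item $r\geq3$ and $q=2$. Now $t\leq2$ and $d\in\{1,3\}$. Let $x=su$ be the Jordan decomposition, and let $m$ be the semisimple rank of $\mathbf C=C_{\bG}(s)^\circ$. Then $u$ lies in a Sylow $2$-subgroup $U$ of $\mathbf C^F$. The simple roots of $\mathbf C$ give an abelian quotient of $U$ of order $2^m$, so $|C_U(u)|\geq|U:U'|\geq2^m$. Hence
$$|C_{\hT}(x)|\geq2^m o(s).$$
Take a path $\alpha_1,\dots,\alpha_j$ in the Dynkin diagram of $\bG$. The $j+1$ products $\alpha_1(s)\cdots\alpha_i(s)$, $0\leq i\leq j$, take at most $o(s)$ values. Each coincidence gives a root which is trivial on $s$, so $m\geq j+1-o(s)$.

Suppose $d=1$. If $s=1$, then $m=r\geq3$. If $o(s)=3$, then $m\geq1$, since we can take $j=3$. Otherwise $o(s)\geq5$. In all cases $|C_{\hT}(x)|\geq5$, so $h\leq2/5$.

Suppose $d=3$. Then $T=\PSU_{r+1}(2)$ with $r\geq5$, or $T={}^2E_6(2)$, and $\Out(T)\cong S_3$. We can take $j=5$, so $m\geq3$ whenever $o(s)\leq3$. If $x\notin T$, then $3$ divides $o(s)$, so $|C_{\hT}(x)|\geq9$, and $h\leq3/9$ by \eqref{h_formula}. If $x\in T$ and $m\geq2$, then $|C_{\hT}(x)|\geq20$ and $h\leq6/20$.

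Finally, let $x\in T$ and $m\leq1$, so that $o(s)\geq5$. We have $\mathbf C^FT=\hT$, because $\mathbf C$ contains an $F$-stable maximal torus. Also $\mathbf C^F$ is abelian, or is the direct product of a central subgroup and a subgroup $\SL_2(2)\leq T$. So the centre of $\mathbf C^F$ is not contained in $T$. Therefore $|C_{\hT}(x)|=3|C_T(x)|\geq15$, and $h\leq6/15$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{cosets}]
By Lemma \ref{sporadic}, we may assume that $T=O^{p'}(\bG^F)$.

(1) By Lemma \ref{descent}, $h(x)$ is a value of $h_{F_0,\tau}$ for some $F_0$ and some $\tau\in\Gamma$. So the bound follows from Propositions \ref{graph} and \ref{inner}. For sharpness, take $\bG$ of type $A_2$ with $p=2$, let $1\neq\gamma\in\Gamma$, and put $\theta=\varphi\gamma$ and $F=\theta^f$ with $f\geq3$ odd. Then $T=\PSU_3(2^f)$. By Lemma \ref{descent}, $h_{F,\theta}$ takes the same values as $h_{\theta,1}$. The latter takes the value $3/4$ on $\PGU_3(2)$.

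(2) The group $C_\Theta(F)/\langle F\rangle$ is abelian unless $T=\POmega_8^+(q)$, when its derived subgroup is generated by a graph automorphism $\tau$ of order $3$. So either $x\in\hT$, or $T=\POmega_8^+(q)$ and $x\in\hT\tau^{\pm1}$. If $r=1$, then $\Out(T)$ is abelian and $x\in T$. Now apply Propositions \ref{graph} and \ref{inner}.
\end{proof}

\section{The exact value of the constant}

By Lemma \ref{multiset}, an element with two cycles on the simple factors has a class filling at most $9/16$ of its coset. The next two lemmas supply a further factor $3/4$. The first is sharp, as the normal four-group in $A_4$ shows.

\begin{lem}\label{two_cycles}
Let $Q$ be a soluble normal subgroup of a transitive permutation group $A$ on a finite set $\Omega$. Let $x\in Q$ have exactly two cycles. Suppose that their lengths are both even, or are equal and divisible by $3$. Then $\rho_{x^A}(Q)\leq3/4$.
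\end{lem}

\begin{proof}
Put $p=2$ in the first case and $p=3$ in the second. Take a maximal chain of $A$-invariant partitions of $\Omega$, running from $\{\Omega\}$ to the singletons. Let $\Sigma$ be the last one on which $x$ has a cycle of length prime to $p$, and let $\Sigma'$ be the next one.

If $x$ has two cycles on $\Sigma$, their lengths are proportional to those on $\Omega$. So they are equal when $p=3$. If $p=2$ and they have different parities, then $x$ is an odd permutation of $\Sigma$, and we are done by Lemma \ref{basic}(2). We may therefore assume that all cycles of $x$ on $\Sigma$ have length prime to $p$.

By Lemma \ref{basic}(1), we may replace $\Omega$ by $\Sigma'$ and the groups by their images. Now $x$ has at most two cycles on $\Omega$, all of length divisible by $p$. The stabiliser $A_\Delta$ of each block $\Delta\in\Sigma$ is primitive on $\Delta$, and $p$ divides $|\Delta|$. The kernel $K$ of $Q$ on $\Sigma$ contains the $p$-part of $x$, so $K\neq1$.

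The last nontrivial term of the derived series of $K$ is normal in $A$, and so induces a nontrivial abelian normal subgroup of the primitive group on each block $\Delta$. Hence $A_\Delta$ acts on $\Delta$ as an affine group. Its translation subgroup $V_\Delta$ is an elementary abelian $p$-group, on which $A_\Delta$ acts irreducibly. Let $V$ consist of the elements of $K$ acting as translations on every block. This is an abelian normal $p$-subgroup of $A$.

Fix $\Delta\in\Sigma$, lying in a cycle of $x$ of length $m$. We claim that there is $x_0\in xV$ such that $x_0^m$ fixes a point of $\Delta$. If $K=V$, take the $p'$-part of $x$; this works because $|\Delta|$ is a power of $p$. If $K\neq V$, let $M/V$ be a minimal normal subgroup of $A/V$ inside $K/V$. It is an $r$-group for some prime $r$. On each block, the linear parts of $M$ form a nontrivial normal subgroup of an irreducible group. So $r\neq p$, and they fix no nonzero vector. Consequently a Sylow $r$-subgroup $S$ of $M$ has exactly one fixed point in each block. By the Frattini argument, $xV$ contains an element $x_0$ normalising $S$. It permutes the fixed points of $S$, which proves the claim.

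Identify $\Delta$ with $V_\Delta$ so that $x_0^m$ acts as a linear map $g$. For $v\in V$, the element $(vx_0)^m$ acts on $\Delta$ as
$$w\mapsto gw+\nu(v),$$
where $\nu(v)$ is the translation induced by $\prod_{i=0}^{m-1}x_0^ivx_0^{-i}$. The map $\nu:V\to V_\Delta$ is a homomorphism. Put $W=V_\Delta/(g-1)V_\Delta$. The element $x^m$ has at most two cycles on $\Delta$ and induces a translation of $W$, so $|W|\leq2p$. As $|W|$ is a power of $p$, we get $|W|\leq4$.

Thus $\nu(v)\in(g-1)V_\Delta$ for at least a quarter of the elements $v\in V$. For these, $(vx_0)^m$ has a fixed point in $\Delta$. Then $vx_0$ has a cycle of length $m$, which is prime to $p$, so it is not conjugate to $x$. Hence $\rho_{x^A}(xV)\leq3/4$, and Lemma \ref{basic}(1) completes the proof.
\end{proof}

\begin{lem}\label{abelian_wreath}
Let $C$ be a finite abelian group, let $A\leq C\wr S_n$ have transitive image in $S_n$, and let $Q\unlhd A$ be soluble. Suppose that all cycle products of $x\in Q$ are nontrivial, and put $\rho=\rho_{x^A}(Q)$.\\
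{\upshape(1)} If $x$ has one cycle, or has three cycles with equal cycle products, then $\rho\leq1/2$.\\
{\upshape(2)} If $x$ has two cycles, then $\rho\leq3/4$.
\end{lem}

\begin{proof}
Suppose that $\rho>1/2$. Multiplying the coordinates gives a homomorphism $C\wr S_n\to C$, so by Lemma \ref{basic}(2) the cycle products $c_i$ of $x$ have product $1$. For $j$ prime to $|Q|$, the type of $x^j$ is $\{(\ell_i,c_i^j)\}$. By Lemma \ref{basic}(3), this equals the type of $x$.

(1) One cycle is now impossible. With three equal cycle products $c$, we have $o(c)=3$, and $j=-1$ changes the type.

(2) Write the cycle products as $c$ and $c^{-1}$. The order of $c$ divides $|Q|$, and every generator of $\langle c\rangle$ is $c$ or $c^{-1}$. So $o(c)\in\{2,3,4,6\}$. If $o(c)>2$, then $j=-1$ shows that $\ell_1=\ell_2$. Put $p=2$ if $o(c)\in\{2,4\}$, and $p=3$ otherwise.

If $p$ divides both lengths, apply Lemma \ref{two_cycles} to the images in $S_n$. If $p$ divides exactly one, then $p=2$ and the image of $x$ in $S_n$ is odd, contrary to Lemma \ref{basic}(2).

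Suppose that $\ell=\lcm(\ell_1,\ell_2)$ is prime to $p$. Put $D=Q\cap C^n$, and let $\sigma:D\to C\times C$ multiply the coordinates over each of the two cycles. As $y$ runs through $xD$, its pair of cycle products is equidistributed over a coset of $\sigma(D)$. Only the pairs $(c,c^{-1})$ and $(c^{-1},c)$ can come from conjugates of $x$. On the other hand, $\sigma(D)$ contains $\sigma(x^\ell)=(c^\ell,c^{-\ell})$. If $o(c)=2$, the two pairs coincide and $|\sigma(D)|\geq2$. Otherwise $|\sigma(D)|\geq3$. In both cases $\rho\leq\rho_{x^A}(xD)\leq2/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be non-soluble with $\maol(G)>27/64$; otherwise there is nothing to bound. Let $L$, $H=G/L$ and $N=T^n$ be as in Lemma \ref{reduction}, and put $A=\Aut(H)$. Choose $x\in H$ whose class $O=x^A$ has maximal size. By Lemma \ref{basic}(1),
$$\tfrac{27}{64}<\maol(G)\leq\maol(H)=\alpha\beta,\quad\text{where }\alpha=\rho_{\overline O}(H/N),\ \beta=\rho_O(xN).$$
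Let $x_1,\dots,x_k\in\Aut(T)$ be the cycle products of $x$, and let $c_1,\dots,c_k$ be their images in $C=\Out(T)/\Out(T)'$. By Theorem \ref{cosets}(1) and Lemma \ref{coset_bound}, the bounds of Lemma \ref{multiset} apply to $\beta$. In particular $\beta\leq3/4$. Since $\beta>27/64$, we have $k\leq3$, and $c_1=c_2=c_3$ if $k=3$.

Suppose that every $c_i$ is nontrivial. The image of $H$ in $C\wr S_n$ is a quotient of $H/N$, so it is soluble, and Lemma \ref{abelian_wreath} bounds $\alpha$. If $k=1$ or $3$, then $\alpha\beta\leq\frac12\cdot\frac34$. If $k=2$, then $\alpha\beta\leq\frac34\cdot\frac9{16}$. Both contradict $\alpha\beta>27/64$.

Hence $x_iT\in\Out(T)'$ for some $i$. Since $2/5<27/64<\beta\leq\eta_i$, Theorem \ref{cosets}(2) shows that $T\cong\PSL_2(8)$ or $\Sz(8)$, and that $\beta\leq3/7$. This proves (1).

Next we show that $L$ is soluble. If not, there are characteristic subgroups $L_1<L_2\leq L$ of $G$ with $L_2/L_1\cong S^m$ for a nonabelian simple group $S$. Conjugation gives a homomorphism $G\rtimes\Aut(G)\to\Aut(S)\wr S_m$. It maps each coset of $L_2$ onto a coset of $S^m$, with fibres of equal size. By Lemmas \ref{multiset} and \ref{coset_bound} and Theorem \ref{cosets}(1), an orbit of $\Aut(G)$ therefore fills at most $3/4$ of a coset of $L_2$. The group $G/L_2$ is non-soluble, so part (1) and Lemma \ref{basic}(1) give $\maol(G)\leq\frac37\cdot\frac34<\frac{27}{64}$, a contradiction. Thus $L$ is soluble. As $H$ has trivial soluble radical, $L=R$, which proves (2).

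Finally, suppose that $\maol(G)=3/7$. Then $\alpha=1$ and $\beta=3/7$. So $\overline O$ contains the identity, which forces $H=N$. Now $k=n$ and every $\eta_i$ is $3/7$. If $n\geq2$, Lemma \ref{multiset}(2) gives $\beta\leq18/49<3/7$. Hence $G/R\cong T$. By part (1), the groups in Proposition \ref{examples}(1) all have $\maol$ equal to $3/7$, and this completes the proof of (3).
\end{proof}

\section{Open questions}

We end with three problems that our arguments leave open.

\begin{qst}
(1) What is the supremum of $\maol(G)$ over the non-soluble groups with no composition factor $\PSL_2(8)$ or $\Sz(8)$? It is at least $\maol(A_5)=2/5$, and at most $27/64$ by Theorem \ref{main}(2).\\
(2) Which soluble radicals occur in non-soluble groups with $\maol(G)=3/7$?\\
(3) Can one prove, without the classification of finite simple groups, that $\maol$ is bounded away from $1$ on non-soluble groups?
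\end{qst}

\end{document}
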